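\documentclass{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\Li}{\mathcal{L}}
\newcommand{\LL}{\lvert \Li \rvert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\da}{\Delta_a}
\newcommand{\ttor}{(\C^\ast)^2}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title{Vanishing cycles in toric surfaces:\\ a short proof of the Cr\'etois--Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
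Cr\'etois and Lang determined when the monodromy of an ample linear system on a smooth toric surface is the whole mapping class group. We give a short proof of their theorem and of its homological version. It needs no Harnack curves, no phase-tropical approximation and no generating sets for higher spin mapping class groups.
\end{abstract}

\section{Introduction}

When a smooth curve $C$ moves in a linear system $\LL$ on a surface $X$ and acquires a node, a loop on $C$ shrinks to a point. Donaldson \cite{Do} asked which loops can vanish in this way. The question is governed by the monodromy of the family of smooth curves over the complement of the discriminant $\D\subset\LL$. For plane curves, the action of this monodromy on homology was computed by Beauville \cite{Be}. For toric surfaces, the two theorems below are due to Cr\'etois and Lang \cite{CL1}, up to an adjustment in genus $2$ (see Remark \ref{rem:genus2}).

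\begin{Theorem}
Let $\Li$ be an ample line bundle on a smooth complete toric surface $X$, and let $C\in\LL$ be smooth of genus $g$. The monodromy
\[ \mu:\pi_1(\LL\setminus\D)\rightarrow\MCG(C) \]
is onto exactly when either $g\leq 2$, or $C$ is not hyperelliptic and $K_X\otimes\Li$ has no root of order at least $2$. Every non-separating simple closed curve on $C$ is then a vanishing cycle.
\end{Theorem}

\begin{Theorem}
Under the same hypotheses, the algebraic monodromy
\[ [\mu]:\pi_1(\LL\setminus\D)\rightarrow\Sp(H_1(C,\Z)) \]
is onto exactly when either $g\leq 2$, or $C$ is not hyperelliptic and $K_X\otimes\Li$ has no square root. Every primitive homology class is then represented by a vanishing cycle.
\end{Theorem}

\setcounter{Theorem}{0}

The proof in \cite{CL1} has three stages. It extends results of Kenyon and Okounkov on simple Harnack curves, in order to contract ovals and to compare different tropical limits. It then produces products of Dehn twists from Mikhalkin's approximation theorem. Finally, it isolates single twists by means of several families of weighted graphs in the Newton polygon. Salter \cite{Sa} went on to describe the vanishing cycles when $K_X\otimes\Li$ has roots, using these constructions as input. Banerjee and Salter \cite{BS} treat all simply connected surfaces by another method. It rests on the theory of framed mapping class groups and requires $\Li$ to be the product of a $6$-jet ample bundle and a very ample one. We do not reprove these later results.

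Our proof replaces the three stages by three observations.
\begin{enumerate}
\item A loop can be carried through singular members of $\LL$, provided the loop itself avoids the singular points. So it is enough to shrink an oval, whatever happens to the rest of the curve. Likewise, the loop attached to a lattice segment can be carried to a binomial curve, so that different tropical limits never have to be compared.
\item To isolate a Dehn twist, one needs to balance weights at a single lattice point. The twists available at a point $v$ are therefore described by a subgroup $\Lambda_v\subset\Z^2$, and no weighted graph has to be built.
\item The group $\Lambda_v$ contains the vectors from $v$ to the vertices of the adjoint polygon. When $K_X\otimes\Li$ has no root, the differences of these vertices span a sublattice with cyclic quotient, and one concludes by choosing $v$ to be a generator.
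\end{enumerate}

Several ideas come from \cite{CL1}: the obstructions, the dictionary between lattice points or segments and loops, the balancing condition, the conjugation that ends the proof of Lemma \ref{lem:local}, the ``snake'' of Humphries generators, and the use of the chain relation for Theorem \ref{thm:main2}. We prove everything we need about them, and no result of \cite{CL1,CL2,Sa,BS} enters the proofs. The degeneration of Section \ref{sec:viro} is Viro's patchworking \cite{Vi}. Its pairs of pants and its monodromy are well known (see \cite{Mi,Ya}), and we include the short computation. The convexity argument in Proposition \ref{prop:oval} is the one behind Galkin's conifold point \cite{Ga}.

Section \ref{sec:set} lists the classical facts we use and deals with the obstructions. Section \ref{sec:toric} is about polygons. Sections \ref{sec:marked} and \ref{sec:viro} contain the geometry, and Section \ref{sec:combi} the lattice argument. The theorems are proved in Section \ref{sec:proof}.

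\section{Setting and statements}\label{sec:set}

\subsection{Setting}

Throughout, $X$ and $\Li$ are as above, so $\Li$ is very ample. We fix a smooth curve $C_0\in\LL$ and assume that its genus $g$ is positive, as there is nothing to prove otherwise. A path in $\LL\setminus\D$ identifies the curves at its two ends up to isotopy. We call this \emph{transport}. Transport along loops defines $\mu$, and its action on homology defines $[\mu]$.

Near a curve whose only singular point is a node, each smooth member of $\LL$ contains an annulus with local equation $xy=q$. A \emph{vanishing cycle} is a simple closed curve obtained by transport from the core of such an annulus. We write $\tau_a$ for the Dehn twist along a simple closed curve $a$. Besides basic toric geometry, we use the following classical facts.

\begin{description}
\item[(F1)] \emph{Lefschetz theory} (\cite[\S 2.1]{Vo}, \cite[\S X.9]{ACG}). The pairs $(p,f)$ such that $f\in H^0(X,\Li)$ and $df$ vanish at $p$ form a vector bundle over $X$. If $p$ is a node of $\{f=0\}$ for one pair, then for a dense set of pairs $p$ is a node and is the only singular point. If $q$ winds $b$ times around $0$, the annulus $\{xy=q,\ |x|,|y|\leq\rho\}$, with its boundary circles parametrised by $x$ and $y$, undergoes $b$ Dehn twists along its core. In particular, the twist along a vanishing cycle of $C_0$ lies in $\im(\mu)$.

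\item[(F2)] \emph{Dehn twists} (\cite[Chapters 1, 3, 4, 6]{FM}). We have $\psi\tau_a\psi^{-1}=\tau_{\psi(a)}$. If $a$ and $b$ cross once, then $\tau_a\tau_b(a)=b$. If moreover $c$ crosses $b$ once and is disjoint from $a$, then $(\tau_a\tau_b\tau_c)^4$ is the product of the twists along the two boundary curves of a regular neighbourhood of $a\cup b\cup c$. The group $\MCG(C_0)$ is transitive on non-separating curves and maps onto $\Sp(H_1(C_0,\Z))$. The latter is transitive on primitive classes, and on non-zero classes modulo $2$.

\item[(F3)] \emph{Humphries' theorem} (\cite{Hu}, \cite[\S 4.4]{FM}). Let $c_0,\dots,c_{2g}$ be simple closed curves on a closed oriented surface of genus $g\geq2$. Suppose that $c_i$ crosses $c_{i+1}$ once for $1\leq i<2g$, that $c_0$ crosses $c_4$ once, and that all other pairs are disjoint. Then their twists generate the mapping class group. (The pattern determines a regular neighbourhood of the union. This neighbourhood has genus $g$, so its complement consists of discs and the configuration is the standard one.) For $g=1$, two curves crossing once suffice.

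\item[(F4)] \emph{Roots of the canonical bundle} (\cite{Si,HJ,Jo}). A root of order $n$ of $K_{C}$ gives each oriented simple closed curve $a\subset C$ a winding number $\omega(a)\in\Z/n$. It is the holonomy of the $n$th roots of the covector dual to the velocity of $a$. We have $\omega(\tau_a(b))=\omega(b)\pm\omega(a)$ if $a$ and $b$ cross once, and the sum of $\omega$ over the oriented boundary of a pair of pants is $\pm1$. For $n=2$, the root determines a function $Q:H_1(C,\Z/2)\to\Z/2$ with $Q(a+b)=Q(a)+Q(b)+a\cdot b$.
\end{description}

\subsection{Obstructions to surjectivity}

The following is known (see \cite[\S 2]{CL1} and \cite{CL2}).

\begin{Proposition}\label{prop:obstruction}
Assume that $g\geq3$.
\begin{enumerate}
\item If all smooth members of $\LL$ are hyperelliptic, then $[\mu]$ is not onto.
\item If $K_X\otimes\Li$ has a root of order $n\geq2$, then $\mu$ is not onto. If it has a square root, then $[\mu]$ is not onto.
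\end{enumerate}
\end{Proposition}

\begin{proof}
1. The differences of two distinct Weierstrass points form a monodromy invariant set of non-zero $2$-torsion points of the Jacobian, that is, of non-zero elements of $H_1(C_0,\Z/2)$. This set is not empty and has at most $\binom{2g+2}{2}<2^{2g}-1$ elements. So the monodromy is not transitive on non-zero classes.

2. The residue isomorphism $(K_X\otimes\Li)_{|C}\simeq K_C$ depends continuously on an equation of $C$, and every loop in $\LL\setminus\D$ lifts to a loop of equations. Along such a loop, the given root restricts to a root of $K_C$ that varies continuously and returns to itself. Hence $\im(\mu)$ preserves $\omega$. If $\mu$ were onto, the twist formula would force $\omega=0$ on all non-separating curves. This is impossible, since three such curves bound a pair of pants.

For $n=2$, the monodromy preserves $Q$. This function is not constant on non-zero classes: evaluate it on $a$, $b$ and $a+b$ for independent $a$ and $b$, once with $a\cdot b=0$ and once with $a\cdot b=1$. So $[\mu]$ is not onto.
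\end{proof}

\subsection{Main results}

Let $d$ be the dimension of the image of $X$ under the map defined by $|K_X\otimes\Li|$. By Lemma \ref{lem:hyper}, the criteria of the introduction can be written as follows.

\begin{Theorem}\label{thm:main1}
The map $\mu$ is onto if and only if $g\leq2$, or $d=2$ and $K_X\otimes\Li$ has no root of order at least $2$.
\end{Theorem}

\begin{Theorem}\label{thm:main2}
The map $[\mu]$ is onto if and only if $g\leq2$, or $d=2$ and $K_X\otimes\Li$ has no square root.
\end{Theorem}

\begin{Remark}\label{rem:genus2}
The statements in \cite[\S 2.3]{CL1} have $d=0$, which means $g=1$, in place of $g\leq2$. Genus $2$ has to be included, although $d=1$ there. This agrees with \cite[Theorem 3]{CL2}, because the hyperelliptic involution is central in the mapping class group of genus $2$.
\end{Remark}

\section{Polygons, corners and triangulations}\label{sec:toric}

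We refer to \cite{Fu} for toric geometry. Write $\Li=\mathcal{O}_X(\sum a_\epsilon D_\epsilon)$, where $D_\epsilon$ is the toric divisor with primitive ray generator $u_\epsilon$, and put
\[ \Delta=\{m\in\R^2 \mid \langle m,u_\epsilon\rangle\geq-a_\epsilon \text{ for all }\epsilon\},\qquad A=\Delta\cap\Z^2. \]
The monomials $z^m$ with $m\in A$ form a basis of $H^0(X,\Li)$. We freely change affine coordinates on $\Z^2$. An \emph{interior point} is a point of $A\setminus\partial\Delta$, and the \emph{adjoint polygon} $\da$ is the convex hull of the interior points. Since $K_X\otimes\Li=\mathcal{O}_X(\sum(a_\epsilon-1)D_\epsilon)$, the interior points index a basis of $H^0(X,K_X\otimes\Li)\simeq H^0(C,K_C)$, for any smooth $C\in\LL$. So there are $g$ of them, and $d=\dim\da$.

\begin{Lemma}\label{lem:hyper}
If $g\geq2$, a smooth curve $C\in\LL$ is hyperelliptic if and only if $d=1$.
\end{Lemma}

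\begin{proof}
If $d=1$, the canonical map of $C$ factors through a single monomial, so its image is rational. If $d=2$, then $\da$ contains an affine basis of $\Z^2$, so the canonical map is injective on the dense subset $C\cap\ttor$.
\end{proof}

As $X$ is smooth, the primitive vectors $e,e'$ along the two edges leaving a vertex $P$ of $\Delta$ form a basis of $\Z^2$. We call $P+e+e'$ the \emph{corner} at $P$.

\begin{Lemma}\label{lem:corners}
The corners are interior points and their convex hull is $\da$. If they are all congruent modulo $n$, then $K_X\otimes\Li$ has a root of order $n$.
\end{Lemma}

\begin{proof}
In the frame $(P;e,e')$, any interior point $(a,b)$ has $a,b\geq1$. Take one, say with $a\geq b$. Then
\[ (1,1)=\tfrac1a(a,b)+\tfrac{a-b}{a}(0,1)+\tfrac{b-1}{a}(0,0), \]
so the corner $(1,1)$ is interior. A linear form whose minimum on $\Delta$ is attained at $P$ is non-negative on $e$ and $e'$, so its minimum on $\da$ is attained at the corner at $P$. This proves the first assertion.

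For the second, translate $\Delta$ so that all corners lie in $n\Z^2$. The corner $\kappa$ at an end of the edge with normal $u_\epsilon$ satisfies $\langle\kappa,u_\epsilon\rangle=1-a_\epsilon$. Hence $n$ divides every $a_\epsilon-1$.
\end{proof}

A \emph{primitive segment} is a segment with ends in $A$ and no other lattice point. By a \emph{triangulation} we always mean a triangulation of $\Delta$ into lattice triangles of area $1/2$ that has a \emph{height function} $h:A\to\Z$. This means that, for each triangle, the affine function agreeing with $h$ at its vertices is strictly smaller than $h$ at all other points of $A$.

\begin{Lemma}\label{lem:triang}
Each of the following families consists of edges of a single triangulation:
\begin{enumerate}
\item all the primitive segments with an end at a given point $v\in A$;
\item the segments $[v_i,v_{i+1}]$, where $v_1,\dots,v_g$ are the interior points, ordered by a linear form $\ell$ that is injective on $A$.
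\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\nu:\R^2\to\R$ be convex. The lower convex hull of the graph of $\nu_{|A}$ defines a subdivision of $\Delta$, and a small perturbation of the values can only refine it \cite[Chapter 7]{GKZ}. Add first a small positive multiple of $|m|^2$, so that every point of $A$ becomes a vertex. Then perturb to generic rational values and clear denominators. By Pick's formula, the result is a triangulation. Its edges include every primitive segment that lies in an edge of the original subdivision.

For 1, take $\nu(m)=|m-v|$. For a unit vector $e$, the function $\nu(m)-\langle m-v,e\rangle$ is non-negative and vanishes exactly on the ray $v+\R_{\geq0}e$. So each primitive segment at $v$ lies in an edge of the subdivision.

For 2, take $\nu=\ell^2+K\dist(\cdot,\da)$ with $K$ large. The function
\[ (\ell-\ell(v_i))(\ell-\ell(v_{i+1}))+K\dist(\cdot,\da) \]
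differs from $\nu$ by an affine function, vanishes at $v_i$ and $v_{i+1}$, and is positive on the rest of $A$. So $[v_i,v_{i+1}]$ is an edge of the subdivision. It is primitive because $v_i$ and $v_{i+1}$ are consecutive.
\end{proof}

\section{Marked curves}\label{sec:marked}

\begin{Definition}
A \emph{marked curve} is a pair $(f,\gamma)$, where $f\in H^0(X,\Li)$ and $\gamma$ is an unoriented continuous loop in $X$ along which $f=0$ and $df\neq0$. Two marked curves are \emph{equivalent} if a continuous path of marked curves joins them.
\end{Definition}

Away from $\gamma$, the curve $\{f=0\}$ may be singular, and even non-reduced.

\begin{Lemma}\label{lem:transport}
Let $(f_0,\gamma_0)$ and $(f_1,\gamma_1)$ be equivalent, where each $\gamma_i$ is a simple closed curve and each $\{f_i=0\}$ is smooth. Then transport along some path in $\LL\setminus\D$ takes $\gamma_0$ to $\gamma_1$.
\end{Lemma}

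\begin{proof}
Let $(f_s,\gamma_s)$ be a path of marked curves joining them. Using a metric on $X$, choose a continuous family of small discs $D_{s,\theta}$ centred at $\gamma_s(\theta)$ and normal to $\{f_s=0\}$. The singular sections form a proper complex algebraic subset of $H^0(X,\Li)$. So there is a path $f'_s$ from $f_0$ to $f_1$ that avoids them and is as close to $f_s$ as we like. By compactness and the implicit function theorem, $f'_s$ has a unique zero $\gamma'_s(\theta)$ in $D_{s,\theta}$, and it depends continuously on $(s,\theta)$. The loops $\gamma'_s$ show that transport along $f'_s$ takes $\gamma_0$ to a curve homotopic to $\gamma_1$, and therefore isotopic to it.
\end{proof}

Call a marked curve \emph{vanishing} if it is equivalent to a vanishing cycle on a smooth curve. By the lemma, a simple closed curve on a smooth member of $\LL$ is vanishing in this sense only if it is a vanishing cycle.

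\begin{Lemma}\label{lem:node}
Suppose that $\{f_*=0\}$ has a node at $p$, and arbitrary singularities elsewhere. Let $B$ be a small ball around $p$. If $f$ is close to $f_*$ and $\{f=0\}\cap B$ is smooth, then this set is an annulus and its core is vanishing.
\end{Lemma}

\begin{proof}
Trivialise $\Li$ on $B$. By the Morse lemma with parameters, the sections $f$ in a small ball $U$ around $f_*$ take the form $xy-q(f)$ on $B$, with $q$ holomorphic. The set $\{q\neq0\}\subset U$ is connected, so the cores of all the annuli $xy=q(f)$ are equivalent. By (F1), $U$ contains a section whose only singular point is a node in $B$. Near that section, the cores are vanishing cycles by definition.
\end{proof}

Let $\sigma=[u,w]$ be a primitive segment. For $a,b\in\C^*$, the zero set of $az^u+bz^w$ in $\ttor$ is a cylinder. This binomial and the core of the cylinder form a marked curve, whose equivalence class does not depend on $(a,b)$. We denote the class by $\beta_\sigma$.

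\begin{Lemma}\label{lem:cornerloops}
If $\kappa=P+e+e'$ is a corner, then $\beta_{[P,\kappa]}$ and $\beta_{[P+e,\kappa]}$ are vanishing.
\end{Lemma}

\begin{proof}
In the chart $\C^2\subset X$ given by the frame $(P;e,e')$, consider
\[ f=z_1z_2-az_1-b,\qquad \gamma=\{f=0,\ |z_1|=r\},\qquad (a,b,r)\in\C^2\times\R_{>0}. \]
Since $\partial f/\partial z_2=z_1$, this is a connected family of marked curves. For $(a,b)=(1,0)$ we get $\beta_{[P+e,\kappa]}$. For $(a,b)=(0,r^2)$ we get $\beta_{[P,\kappa]}$. Taking $r$ small, the latter is vanishing by Lemma \ref{lem:node} applied to $f_*=z_1z_2$.
\end{proof}

\section{Viro curves}\label{sec:viro}

Let $T$ be a triangulation with height function $h$. For a small $t>0$ and $c\in(S^1)^A$, put
\[ F_m=c_m\,t^{h(m)}z^m,\qquad f_c=\sum_{m\in A}F_m,\qquad C_c=\{f_c=0\}\subset X. \]
We call the $C_c$ the \emph{Viro curves} of $T$. An edge $\sigma=[u,w]$ of $T$ not contained in $\partial\Delta$ lies in two triangles. Their third vertices satisfy $p+p'=(2-k)u+kw$ for some $k\in\Z$. The \emph{bend} along $\sigma$ of a function $\phi:A\to\Z$ is
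\[ b_\sigma(\phi)=\phi(p)+\phi(p')-(2-k)\phi(u)-k\phi(w). \]
It vanishes on affine functions, and $b_\sigma(h)\geq1$.

\begin{Proposition}\label{prop:viro}
For $t$ small enough, all the curves $C_c$ are smooth. They carry disjoint simple closed curves $\delta_\sigma$, indexed by the edges of $T$ and varying continuously with $c$, with the following properties.
\begin{enumerate}
\item They cut $C_c$ into one disc for each edge in $\partial\Delta$ and one pair of pants for each triangle, bounded by the curves of its three sides.
\item The marked curve $(f_c,\delta_\sigma)$ belongs to $\beta_\sigma$.
\item Write $\tau_\sigma$ for the twist along $\delta_\sigma$. For any $\phi:A\to\Z$, the monodromy of the loop $\theta\mapsto(c_me^{i\theta\phi(m)})_{m\in A}$, $0\leq\theta\leq2\pi$, is $\prod_{\sigma\not\subset\partial\Delta}\tau_\sigma^{b_\sigma(\phi)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
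Embed $X$ in a projective space by the sections $F_m$, and use the same letters for the homogeneous coordinates. Then $C_c$ is cut out on $X$ by the fixed hyperplane $\sum F_m=0$. We determine its limit as $t\to0$.

Let $S\subset A$ be contained in no triangle of $T$. Write $\sum_{m\in S}m$ as a sum $m_1+\dots+m_{|S|}$ of vertices, with repetitions, of a triangle containing the barycentre of $S$. This is possible because the vertices form an affine basis of $\Z^2$. On $X$ we have $\prod_{m\in S}|F_m|=t^N\prod_j|F_{m_j}|$, and $N\geq1$ because $h$ is a height function. So the non-zero coordinates of any limit point of the curves $C_c$ are indexed by vertices of one triangle. There are at least two of them, since $\sum F_m=0$. It is therefore enough to work in the charts $F_uF_w\neq0$, where $\sigma=[u,w]$ is an edge of $T$.

Suppose that $\sigma\not\subset\partial\Delta$. With $p,p',k$ as above, put
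\[ Z=F_w/F_u,\qquad x=F_p/F_u,\qquad y=Z^{-k}F_{p'}/F_u. \]
In this chart $X$ is the torus $\ttor$, with coordinates $(Z,x)$. For $m\neq u,w,p,p'$, the ratio $F_m/F_u$ is a monomial in $c$ times $t^NZ^ix^j$ or $t^NZ^iy^j$, according to the side of $\sigma$ on which $m$ lies. Here $j\geq0$, and again $N\geq1$. Thus $C_c$ is given by
\begin{equation}\label{eq:chart}
xy=q_\sigma:=t^{b_\sigma(h)}c_pc_{p'}c_u^{k-2}c_w^{-k},\qquad 1+Z+x+Z^ky+tR=0,
\end{equation}
where $R$ is a polynomial in $Z^{\pm1}$, $x$, $y$, $t$ and the $c_m^{\pm1}$. For $\sigma\subset\partial\Delta$, the same holds with $(Z,x)\in\C^*\times\C$, with $y=0$, and without the first equation.

At $t=0$, these equations define the union $C_T$ of the lines $F_u+F_w+F_p=0$ in the coordinate planes of the triangles $uwp$ of $T$. This curve does not depend on $c$. The equations have maximal rank along $C_T$, except at the nodes $(Z,x,y)=(-1,0,0)$, one for each $\sigma\not\subset\partial\Delta$. Near such a node the second equation can be solved for $Z$, so $C_c$ is the annulus $\{xy=q_\sigma,\ |x|,|y|\leq\rho\}$, for a fixed small $\rho$. Outside these annuli, the implicit function theorem identifies $C_c$ with the corresponding part of $C_T$, continuously in $c$, and respecting $x$ or $y$ on the boundary circles. In particular $C_c$ is smooth.

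For every edge $\sigma$, let $\delta_\sigma$ be the circle $|x|=\sqrt t$ near $(-1,0,0)$. Each line of $C_T$ contains three of these special points, which gives 1. Along the loop in 3, the family is trivial outside the annuli and $q_\sigma$ winds $b_\sigma(\phi)$ times. So 3 follows from (F1).

Finally, on the solid torus $\{|x|=\sqrt t,\ |Z+1|\leq\frac12\}\subset\ttor$ we have $|y|\leq\sqrt t$, and hence $f_c/F_u=1+Z+O(\sqrt t)$. By Rouch\'e's theorem, for each $s\in[0,1]$ and each $x$, the section $(1-s)(F_u+F_w)+sf_c$ has a unique zero $Z$ in this solid torus, and the zero is simple. This is a path of marked curves from $\beta_\sigma$ to $(f_c,\delta_\sigma)$, which proves 2.
\end{proof}

\begin{Definition}
Let $v$ be an interior point. A \emph{$v$-loop} is a simple closed curve on $C_c$ that crosses $\delta_\sigma$ once if $v$ is an end of $\sigma$, and is disjoint from $\delta_\sigma$ otherwise.
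\end{Definition}

\begin{Proposition}\label{prop:oval}
For each interior point $v$, every Viro curve contains a $v$-loop that is a vanishing cycle.
\end{Proposition}

\begin{proof}
The torus $(S^1)^A$ is connected, and transport inside it can be chosen to preserve the $\delta_\sigma$. So we may take $c_v=-1$ and $c_m=1$ for $m\neq v$. Let $\alpha=C_c\cap\R_{>0}^2$.

On $\delta_\sigma$ we have $|Z+1|\leq\frac12$. If $v\notin\sigma$, then $Z>0$ on $\R^2_{>0}$, so $\alpha$ misses $\delta_\sigma$. If $v\in\sigma$, then $\R^2_{>0}$ is one of the two real quadrants $\{Z<0,\ \pm x>0\}$. Now $\delta_\sigma$ is a graph over the circle $|x|=\sqrt t$ and is invariant under conjugation, so it has exactly one point in each of these quadrants. It meets $\alpha$ transversally, because $x$ is a local coordinate on $C_c$ that is real on $\alpha$.

In the logarithmic coordinates $\xi\in\R^2$, the set $\alpha$ is the level $W=t^{h(v)}$ of
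\[ W=\sum_{m\neq v}t^{h(m)}z^{m-v}=\sum_{m\neq v}t^{h(m)}e^{\langle m-v,\xi\rangle}. \]
Since $v$ is interior, $W$ is proper on $\R^2$ and has positive definite Hessian. Its only critical point is therefore a non-degenerate minimum, of value $s_0$ say, and its higher levels are circles. As $\alpha$ is not empty and $C_c$ is smooth, $\alpha$ is one of these circles. So it is a $v$-loop.

Let $s$ decrease from $t^{h(v)}$ towards $s_0$. The sections $z^v(W-s)$, with the circles $\{W=s\}\cap\R^2_{>0}$, form a path of marked curves starting at $(f_c,\alpha)$. In real analytic Morse coordinates at the minimum, the circles become $\eta_1^2+\eta_2^2=s-s_0$. These are the cores of the annuli at a node of $z^v(W-s_0)$. By Lemmas \ref{lem:node} and \ref{lem:transport}, $\alpha$ is a vanishing cycle.
\end{proof}

\section{Combinatorial tools}\label{sec:combi}

To treat both theorems at once, we fix a group $G$ with
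\[ \im(\mu)\subset G\subset\MCG(C_0). \]
Transport carries $G$ to a subgroup of $\MCG(C)$ for each smooth $C\in\LL$. This subgroup does not depend on the path, since $G$ contains $\im(\mu)$, and we still call it $G$.

Any primitive segment $\sigma$ is an edge of some triangulation. By Proposition \ref{prop:viro}(2) and Lemma \ref{lem:transport}, \emph{whether $\tau_\sigma^k$ lies in $G$ depends only on $\sigma$ and $k$}, and not on the triangulation or on the Viro curve.

\begin{Definition}
For an interior point $v$, let $\Lambda_v\subset\Z^2$ be the subgroup generated by the vectors $k(w-v)$, where $[v,w]$ is a primitive segment and $\tau_{[v,w]}^k\in G$. We say that $v$ is \emph{full} if $\Lambda_v=\Z^2$.
\end{Definition}

By Lemma \ref{lem:cornerloops} and (F1), \emph{every corner is full}.

\begin{Lemma}\label{lem:local}
Let $v$ be an interior point and $[v,w]$ a primitive segment. If $w-v\in\Lambda_v$, then $\tau_{[v,w]}\in G$.
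\end{Lemma}

\begin{proof}
List the primitive segments at $v$ counterclockwise as $\sigma_i=[v,v+e_i]$, for $1\leq i\leq r$, with $\sigma_1=[v,w]$. We work on a Viro curve of a triangulation containing all of them (Lemma \ref{lem:triang}). In particular $\det(e_i,e_{i+1})=1$, with indices modulo $r$.

By hypothesis $e_1=\sum k_ie_i$, with $\tau_{\sigma_i}^{k_i}\in G$ for all $i$. Put $b_1=1-k_1$ and $b_i=-k_i$ for $i>1$. The sums $s_i=b_1e_1+\dots+b_ie_i$ then satisfy $s_r=s_0=0$. Define $\phi(v+e_i)=\det(s_i,e_i)$, and $\phi=0$ on the rest of $A$. At the vertices $v$, $v+e_i$, $v+e_{i+1}$, the function $\phi$ agrees with $m\mapsto\det(s_i,m-v)$. Hence
\[ b_{\sigma_i}(\phi)=\det(s_i-s_{i-1},e_{i+1})=b_i. \]
Multiply the monodromy of Proposition \ref{prop:viro}(3) by $\prod\tau_{\sigma_i}^{k_i}$. We obtain an element $\tau_{\sigma_1}\psi$ of $G$, where $\psi$ is a product of powers of twists $\tau_\sigma$ with $v\notin\sigma$.

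Let $\alpha$ be the $v$-loop of Proposition \ref{prop:oval}. Then $\tau_\alpha\in G$ and $\psi(\alpha)=\alpha$. By (F2), the element $\tau_\alpha\tau_{\sigma_1}\psi$ of $G$ takes $\alpha$ to $\delta_{\sigma_1}$. It therefore conjugates $\tau_\alpha$ to $\tau_{\sigma_1}$.
\end{proof}

\begin{Corollary}\label{cor:line}
If $u$ is full, then $v-u\in\Lambda_v$ for every interior point $v$.
\end{Corollary}

\begin{proof}
Write $v=u+ke$ with $e$ primitive and $k\geq0$. The points $u_j=u+je$, for $0\leq j\leq k$, are interior, and $e\in\Lambda_{u_0}$. If $e\in\Lambda_{u_j}$ and $j<k$, then $\tau_{[u_j,u_{j+1}]}\in G$ by Lemma \ref{lem:local}, so $e\in\Lambda_{u_{j+1}}$. Hence $e\in\Lambda_v$.
\end{proof}

\begin{Proposition}\label{prop:lattice}
Assume that $d=2$, and that there is no $n\geq2$ modulo which all full points are congruent. Then every interior point is full.
\end{Proposition}

\begin{proof}
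By Lemma \ref{lem:corners}, there are three non-collinear corners. After a translation, call them $0$, $\kappa$ and $\kappa'$. Let $M\subset\Z^2$ be the subgroup generated by the full points. For an interior point $v$, Corollary \ref{cor:line} shows that $\Lambda_v$ contains $v$, and $v-u$ for every full $u$. Thus
\begin{equation}\label{eq:lattice}
\Lambda_v\supset M+\Z v.
\end{equation}

The subgroup $M$ has finite index and lies in no $n\Z^2$ with $n\geq2$. By the elementary divisor theorem, $\Z^2/M$ is cyclic. Represent a generator by a lattice point $v=a\kappa+b\kappa'$ with $0\leq a,b<1$. If $a+b>1$, replace $v$ by $\kappa+\kappa'-v$, which represents the opposite generator. Now $v$ lies in the triangle with vertices $0,\kappa,\kappa'$, so it is an interior point. By \eqref{eq:lattice} it is full. Hence $v\in M$, that is, $M=\Z^2$. Applying \eqref{eq:lattice} again, we see that every interior point is full.
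\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}\label{sec:proof}

If $g\geq3$, then $d$ is $1$ or $2$. So the conditions in both theorems are necessary, by Proposition \ref{prop:obstruction} and Lemma \ref{lem:hyper}. We now prove that they are sufficient. The assertions of the introduction about vanishing cycles then follow from the transitivity statements in (F2), because Proposition \ref{prop:oval} provides a non-separating vanishing cycle.

\subsection{Humphries generators}

\begin{Proposition}\label{prop:snake}
If every interior point is full, then $G=\MCG(C_0)$.
\end{Proposition}

\begin{proof}
Consider a Viro curve of any triangulation. By Lemma \ref{lem:local}, we have $\tau_\sigma\in G$ for every edge $\sigma$ with an interior end. A $v$-loop meets the pair of pants of each triangle at $v$ in a single arc, which joins two different boundary circles. Such an arc is unique up to isotopy, if its ends may slide along the boundary. So any two $v$-loops differ by a product of powers of the $\tau_\sigma$ with $v\in\sigma$. By Proposition \ref{prop:oval}, the twist along \emph{every} $v$-loop lies in $G$.

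We can choose pairwise disjoint $v$-loops $\alpha_v$, one for each interior point $v$. Indeed, mark two points on each $\delta_\sigma$ and label them by the ends of $\sigma$. In each pair of pants, join equal labels by three disjoint arcs. The arcs labelled $v$ form $\alpha_v$.

If $g=1$, we conclude by (F3), using $\alpha_v$ and any $\delta_\sigma$ with $v\in\sigma$. If $g\geq2$, choose coordinates $(m_1,m_2)$ such that $\da$ lies in $\{m_2\geq0\}$ and has at least two lattice points on the line $m_2=0$. Order the interior points as $v_1,\dots,v_g$ by $\ell=m_1+Nm_2$, with $N$ large. Then $v_1$ and $v_2$ lie on that line. Use the triangulation of Lemma \ref{lem:triang}(2). For $i=1,2$, some edge joins $v_i$ to a point $w_i$ with $m_2<0$, and $w_i$ necessarily lies in $\partial\Delta$. The $2g$ curves
\[ \delta_{[w_1,v_1]},\ \alpha_{v_1},\ \delta_{[v_1,v_2]},\ \alpha_{v_2},\ \dots,\ \delta_{[v_{g-1},v_g]},\ \alpha_{v_g}, \]
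together with $c_0=\delta_{[w_2,v_2]}$, have the intersection pattern of (F3). All their twists lie in $G$.
\end{proof}

\subsection{$K_X\otimes\Li$ without roots}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $G=\im(\mu)$. If $g\leq2$, every interior point is a vertex of $\da$. It is then a corner by Lemma \ref{lem:corners}, so it is full. Suppose now that $d=2$ and that $K_X\otimes\Li$ has no root of order at least $2$. By the same lemma, the corners are not all congruent modulo any $n\geq2$, so every interior point is full by Proposition \ref{prop:lattice}. In both cases Proposition \ref{prop:snake} applies.
\end{proof}

\subsection{$K_X\otimes\Li$ without square roots}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The case $g\leq2$ follows from Theorem \ref{thm:main1}. Suppose that $d=2$ and that $K_X\otimes\Li$ has no square root. Let $G$ be the preimage of $\im([\mu])$ in $\MCG(C_0)$, and put the origin at a corner. By Lemma \ref{lem:corners}, some corner $\kappa$ is not in $2\Z^2$. Cutting $\da$ into lattice triangles of area $1/2$, we find two interior points that form a basis of $\Z^2$. One of them, say $v$, forms with $\kappa$ a basis of $(\Z/2)^2$. We claim that $v$ is full.

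Take a triangulation with $[0,v]$ as an edge, a triangle with vertices $0,v,w$ in it, and a $0$-loop $\alpha$ that is a vanishing cycle. Since $0$ is full, $G$ contains $(\tau_{[0,v]}\tau_\alpha\tau_{[0,w]})^4$. By (F2), this element is the product of the twists along the two boundary curves of a neighbourhood of $\delta_{[0,v]}\cup\alpha\cup\delta_{[0,w]}$. These two curves are homologous. One of them lies in the pair of pants of the triangle and is parallel to $\delta_{[v,w]}$. So the element acts on homology as $\tau_{[v,w]}^2$, and $\tau_{[v,w]}^2\in G$.

Thus $\Lambda_v$ contains $2(w-v)$. By \eqref{eq:lattice}, it also contains $v$ and $\kappa$. Since $(v,w)$ is a basis of $\Z^2$, we get $\Lambda_v\supset2\Z^2+\Z v+\Z\kappa=\Z^2$, as claimed.

The vector $v$ is primitive, so the full points $0$ and $v$ are not congruent modulo any $n\geq2$. Propositions \ref{prop:lattice} and \ref{prop:snake} give $G=\MCG(C_0)$. Hence $[\mu]$ is onto.
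\end{proof}

\end{document}
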